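\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Radial Landau--Lifshitz--Gilbert flows]{The sharp damping threshold for global regularity of radially symmetric Landau--Lifshitz--Gilbert flows with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Landau--Lifshitz--Gilbert flow $u_t=(\alpha+\beta J)\tau(u)$, $\alpha^2+\beta^2=1$, from $\R^n$ into a compact K\"ahler manifold in the energy supercritical dimensions $n\ge3$. We prove that smooth radially symmetric data of any size generate global smooth solutions, for every such target, if and only if the damping satisfies $\alpha\ge (n-2)/(n+2)$. In particular, radially symmetric solutions of the three-dimensional Landau--Lifshitz--Gilbert equation with values in $\mathbb S^2$ stay smooth when $\alpha\ge1/5$. For each smaller damping we construct a K\"ahler metric on $\CP^1\times\CP^1$ for which a solution of finite energy blows up. If the target has nonpositive curvature and $\alpha>(n-2)/n$, no symmetry is needed for global regularity. The main tool is a monotonicity formula whose exponent depends on the damping.
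\end{abstract}
\maketitle

\section{Introduction and main results}

Below the Curie temperature, the state of a ferromagnet is described by its magnetization, a field of unit vectors. The law governing this field goes back to Landau and Lifshitz \cite{LL} and Gilbert \cite{Gil}. It consists of a precession around the effective magnetic field, which conserves the energy, and a damping, which turns the magnetization towards that field. If only the exchange energy is retained, then after a rescaling of time the Landau--Lifshitz--Gilbert equation for $u:\R^n\times[0,T)\to\mathbb S^2$ reads
\begin{equation}\label{LLG-S2}
u_t=\alpha(\Delta u+|\nabla u|^2u)+\beta\,u\times\Delta u,\qquad \alpha>0,\quad\alpha^2+\beta^2=1 .
\end{equation}

In this paper we study its geometric form. Let $N$ be a compact K\"ahler manifold with complex structure $J$, and let $D$ be the covariant derivative along a map $u$ into $N$. The Cauchy problem is
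\begin{equation}\label{LLG}
\begin{cases}
u_t=(\alpha+\beta J)\tau(u),\qquad x\in\R^n,\ t>0,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $\tau(u)=\sum_kD_k\partial_ku$ is the tension field and $\alpha,\beta$ are as in \eqref{LLG-S2}.

The system \eqref{LLG} interpolates between the harmonic map heat flow ($\alpha=1$) and the Schr\"odinger map flow ($\alpha=0$). For $n\ge3$ the Dirichlet energy is supercritical and cannot by itself prevent concentration. For the heat flow, the missing information comes from the Bochner inequality and the maximum principle, as in Eells and Sampson \cite{ES}, and from the monotonicity formula of Struwe \cite{Str}. Neither tool carries over to $\beta\ne0$. This is recognized as the main obstacle in higher dimensions; see the discussions in \cite{Mel12,LLW}.

For general data, global weak solutions of \eqref{LLG-S2} were constructed by Alouges and Soyeur \cite{AS}. In two dimensions, Guo and Hong \cite{GH} obtained solutions with finitely many singular points, Li and Zhao \cite{LZ} studied the large time behavior for K\"ahler targets, and Wei, Zhang and Zhou \cite{WZZ} constructed solutions which blow up. In dimensions three and four, partially regular solutions are due to Melcher \cite{Mel05} and Wang \cite{Wan}, while Ding and Wang \cite{DW07} showed that smooth solutions can break down in finite time. Global smooth solutions in dimensions $n\ge3$ are known when a scaling invariant norm of the data is small. Melcher \cite{Mel12} used the $L^n$ norm of $\nabla u_0$, Lin, Lai and Wang \cite{LLW} a Morrey norm of $\nabla u_0$, and Guti\'errez and de Laire \cite{GL} the BMO seminorm of $u_0$.

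More is known in two dimensions for radially symmetric maps, that is, maps of the form
\begin{equation}\label{radial}
u(x,t)=u(r,t),\qquad r=|x|.
\end{equation}
Chang, Shatah and Uhlenbeck \cite{CSU} treated radial Schr\"odinger maps of small energy, and Gustafson and Koo \cite{GK} removed the smallness for the target $\mathbb S^2$. For a heat flow transported by a compressible fluid, Mei and Yang \cite[Lemma 3.2]{MY} excluded concentration of large radial solutions. They used the fact that the dissipation controls the Hardy type quantity $\int|u_r|^2r^{-2}dx$. All these results rely on the criticality of the energy in the plane.

This leads to the question whether large radial solutions of \eqref{LLG} remain smooth at the origin when $n\ge3$. To our knowledge it has not been answered for any $\beta\ne0$. Under \eqref{radial}, the equation becomes
\begin{equation}\label{rLLG}
u_t=(\alpha+\beta J)\Big(D_ru_r+\frac{n-1}{r}u_r\Big).
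\end{equation}
We show that the answer depends on the damping, and that the dividing value is
\[
\alpha_n:=\frac{n-2}{n+2}.
\]

We regard $N$ as isometrically embedded in a Euclidean space, and write $C_b^\infty(\R^n;N)$ for the smooth maps with bounded derivatives of all orders. A solution on $[0,T^*)$ is called \emph{regular} if it is smooth and each of its derivatives is bounded on $\R^n\times[0,T]$ for every $T<T^*$. Our first two theorems settle the radial problem in the class of compact K\"ahler targets.

\begin{theorem}\label{thm1}
Let $n\ge3$, let $N$ be a compact K\"ahler manifold, and assume that
\begin{equation}\label{cond}
\alpha_n\le\alpha\le1 .
\end{equation}
Then for every radially symmetric $u_0\in C_b^\infty(\R^n;N)$, the problem \eqref{LLG} has a unique global regular solution. If moreover $\nabla u_0\in L^2(\R^n)$, then
\begin{equation}\label{decay}
\lim_{t\to\infty}\sqrt t\,\|\nabla u(t)\|_{L^\infty}=0 .
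\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\ge3$ and $0<\alpha<\alpha_n$. Then there are a K\"ahler metric on $N=\CP^1\times\CP^1$ and a smooth radially symmetric map $u_0:\R^n\to N$, constant outside a ball, such that the regular solution of \eqref{LLG} blows up at $t=1$. For some $C>0$ and all $t<1$ close to $1$,
\begin{equation}\label{rate}
C^{-1}\le\sqrt{1-t}\,\|\nabla u(t)\|_{L^\infty}\le C .
\end{equation}
\end{theorem}

The same method gives a theorem of Eells--Sampson type.

\begin{theorem}\label{thm3}
Let $n\ge3$ and $(n-2)/n<\alpha\le1$. If the compact K\"ahler manifold $N$ has nonpositive sectional curvature, then the conclusions of Theorem \ref{thm1} hold for every $u_0\in C_b^\infty(\R^n;N)$, without symmetry.
\end{theorem}

\begin{remark}
In contrast with \cite{Mel12,LLW,GL}, Theorem \ref{thm1} restricts neither the size nor the range of $u_0$. For the traditional form $m_t=-m\times\Delta m-\lambda\,m\times(m\times\Delta m)$ of \eqref{LLG-S2}, the condition \eqref{cond} means $\lambda\ge(n-2)/\sqrt{8n}$. In three dimensions this is $\lambda\ge1/\sqrt{24}$.
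\end{remark}

\begin{remark}
The metric in Theorem \ref{thm2} depends on $n$ and $\alpha$. We do not decide whether radial solutions with values in the round sphere can blow up when $\alpha<\alpha_n$. Theorem \ref{thm2} shows that a proof of regularity in that range would have to use the particular geometry of the target.
\end{remark}

\begin{remark}
The regularity proofs follow the scheme of Struwe \cite{Str}. The Gaussian weight is of the type used for linear equations with principal part $(A+iB)\Delta$ by Escauriaza, Kenig, Ponce and Vega \cite{EKPV}. The term $|u_r|^2/r^2$, which is used in two dimensions in \cite{GK,MY}, raises the exponent in our monotonicity formula from $\alpha n/2$ to $\alpha(n+2)/2$. The scaling invariant exponent is $(n-2)/2$, and this explains the value of $\alpha_n$. In Theorem \ref{thm2} we choose the solution first and the nonlinearity afterwards, as Tao \cite{Tao} did for wave systems.
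\end{remark}

\section{Preliminaries}

We first fix some notation. Put
\[
z=\alpha+\beta J,\qquad\bar z=\alpha-\beta J .
\]
Since $J$ is parallel and skew-symmetric, these operators commute with $D$, they are adjoint to each other, and $z\bar z=1$. We compute with them as with complex numbers. The curvature tensor $R$ of $N$ is normalized by $[D_j,D_k]=R(\partial_ju,\partial_ku)$, so that $\langle R(X,Y)Y,X\rangle$ has the sign of the sectional curvature. Integrals without a domain are taken over $\R^n$.

Let $\Pi$ be the nearest point projection onto $N$. For $y$ near $N$, let $\hat J(y)$ be the skew-symmetric matrix which equals $J$ on $T_{\Pi(y)}N$ and vanishes on the normal space. Then \eqref{LLG} takes the form
\begin{equation}\label{ext}
u_t=(\alpha I+\beta\hat J(u))\Delta u-\alpha\,\nabla^2\Pi(u)(\nabla u,\nabla u).
\end{equation}
The symmetric part of the leading coefficient is $\alpha I$. Thus \eqref{ext} is strongly parabolic, and the linear $L^p$ and Schauder theory for such systems applies (see \cite[Chapter VII]{LSU} and \cite{Sch}). The next two lemmas are standard consequences.

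\begin{lemma}\label{interior}
Let $u$ be a smooth solution on $B_{2/\lambda}(x_0)\times[t_0-\lambda^{-2},t_0]$ with $|\nabla u|\le\lambda$. Then
\[
|\nabla^k\partial_t^lu|\le C_{k,l}\lambda^{k+2l}\quad\text{on }B_{1/\lambda}(x_0)\times[t_0-\tfrac12\lambda^{-2},t_0].
\]
Consequently, for each $\delta>0$ there is $\varepsilon=\varepsilon(\delta,n,\alpha,N)\in(0,1)$ such that
\begin{equation}\label{spread}
|\nabla u(x_0,t_0)|\ge\delta\lambda\quad\Longrightarrow\quad|\nabla u(\cdot,t_0)|\ge\frac{\delta\lambda}2\ \text{ on }B_{\varepsilon/\lambda}(x_0).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $\lambda=1$. By \eqref{ext}, $u_t$ is the divergence of a bounded field plus a bounded function. Mollifying in $x$ at the scale $|t-t'|^{1/2}$ gives $|u(x,t)-u(x,t')|\le C|t-t'|^{1/2}$ in the interior. The leading coefficient of \eqref{ext} is therefore H\"older continuous. The interior $L^p$ estimates, followed by repeated Schauder estimates, give the bounds. The bound on $\nabla^2u$ implies \eqref{spread}.
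\end{proof}

\begin{lemma}\label{local}
For $u_0\in C_b^\infty(\R^n;N)$, the problem \eqref{LLG} has a unique regular solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\nabla u$ is unbounded on $\R^n\times[0,T^*)$. If $u_0$ is radially symmetric, so is $u$.
\end{lemma}

\begin{proof}
Schauder theory and the contraction principle give a unique local solution of \eqref{ext} near $N$. The vector $d=u-\Pi(u)$ is normal to $N$ at $\Pi(u)$. Hence it is orthogonal to the ranges of $\hat J(u)$ and $\nabla\Pi(u)$, and \eqref{ext} gives $(\partial_t-\alpha\Delta)|d|^2=-2\alpha|\nabla d|^2$. Thus $d=0$. If $\nabla u$ stays bounded up to a finite time, then so do all derivatives by Lemma \ref{interior}, and the solution extends. The symmetry follows from uniqueness.
\end{proof}

For the corresponding statements in Sobolev spaces, see \cite{DW01} and \cite[Proposition 1]{Mel12}.

The construction of the target in Theorem \ref{thm2} requires three classical facts from complex analysis. They are Mergelyan's theorem \cite[Theorem 20.5]{Rud}, Hilbert's lemniscate theorem \cite[Section 5.5]{Ran}, and the properties of the regularized maximum \cite[Chapter I, Section 5]{Dem}.

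\begin{lemma}\label{complex}
Let $\Sigma\subset\C$ be a compact simple arc.
\begin{itemize}
\item[(i)] Every continuous function on $\Sigma$ is a uniform limit of holomorphic polynomials.
\item[(ii)] For every neighborhood $\Omega$ of $\Sigma$ there is a polynomial $g$ with $|g|<1$ on $\Sigma$ and $\{|g|\le1\}\subset\Omega$.
\item[(iii)] There is a smooth function $\widetilde{\max}:\R^2\to\R$, equal to $\max\{a,b\}$ when $|a-b|\ge1$, such that $\widetilde{\max}(f_1,f_2)$ is strictly plurisubharmonic whenever the smooth functions $f_1,f_2$ are.
\end{itemize}
\end{lemma}

\section{Weighted energy estimates}

In Sections 3 and 4, $u$ denotes the maximal regular solution given by Lemma \ref{local}. For $x_0\in\R^n$, $T>0$ and $0\le t<\min\{T,T^*\}$, we set $s=T-t$ and
\begin{equation}\label{defM}
\Phi=\exp\Big(-\frac{\alpha|x-x_0|^2}{4s}\Big),\qquad M_{x_0,T}(t)=\int|\nabla u|^2\Phi\,dx,\qquad c=\frac{1-\bar z}{4s}.
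\end{equation}
Note that
\begin{equation}\label{c}
\Re c=\frac{1-\alpha}{4s},\qquad|c|^2=\frac{1-\alpha}{8s^2}.
\end{equation}
We start with an identity which requires no symmetry.

\begin{lemma}\label{mono1}
Let $q_j=\partial_ju$ and $\mathcal R=\sum_{j,k}\langle R(q_j,q_k)q_k,q_j\rangle$. Then $M=M_{x_0,T}$ satisfies
\begin{equation}\label{M1}
M'+\frac{\alpha n}{2s}M+2\alpha\int\sum_{j,k}|D_kq_j+(x-x_0)_k\,c\,q_j|^2\,\Phi\,dx=2\alpha\int\mathcal R\,\Phi\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We take $x_0=0$ and sum over repeated indices. Since $D_tq_j=D_ju_t$ and $D_jq_k=D_kq_j$, differentiating \eqref{LLG} gives
\begin{equation}\label{qeq}
D_tq_j=z\big(D_kD_kq_j+R(q_j,q_k)q_k\big).
\end{equation}
The operator $R(q_j,q_k)$ is skew-symmetric and commutes with $J$, so $JR(q_j,q_k)$ is symmetric. Therefore, for fixed $j$ and $k$,
\[
\langle JR(q_j,q_k)q_k,q_j\rangle=\langle JR(q_j,q_k)q_j,q_k\rangle=-\langle JR(q_k,q_j)q_j,q_k\rangle .
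\]
These terms cancel in the sum over $j,k$, and so $\langle zR(q_j,q_k)q_k,q_j\rangle=\alpha\mathcal R$.

We have $\partial_k\Phi=-\frac{\alpha x_k}{2s}\Phi$ and $\Phi_t=-\frac{\alpha r^2}{4s^2}\Phi$. Taking the inner product of \eqref{qeq} with $2q_j\Phi$ and integrating by parts, we find
\begin{equation}\label{M1a}
M'=-2\alpha I+2\alpha\int\mathcal R\,\Phi\,dx,
\end{equation}
where
\[
I=\int\Big(|Dq|^2-\frac{x_k}{2s}\langle D_kq_j,\bar zq_j\rangle+\frac{r^2}{8s^2}|\nabla u|^2\Big)\Phi\,dx .
\]
On the other hand, \eqref{c} gives
\[
\sum_{j,k}|D_kq_j+x_kcq_j|^2=|Dq|^2-\frac{x_k}{2s}\langle D_kq_j,\bar zq_j\rangle+\frac{x\cdot\nabla|\nabla u|^2}{4s}+\frac{(1-\alpha)r^2}{8s^2}|\nabla u|^2,
\]
and
\[
\int\frac{x\cdot\nabla|\nabla u|^2}{4s}\,\Phi\,dx=\int\Big(\frac{\alpha r^2}{8s^2}-\frac n{4s}\Big)|\nabla u|^2\Phi\,dx .
\]
Hence $\int\sum_{j,k}|D_kq_j+x_kcq_j|^2\Phi\,dx=I-\frac n{4s}M$. Together with \eqref{M1a}, this is \eqref{M1}.
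\end{proof}

For radially symmetric maps the curvature term vanishes. In addition, the dissipation contains a Hardy type term which improves the exponent.

\begin{lemma}\label{mono2}
Let $u$ be radially symmetric and $q=u_r$. Then $\mathcal R=0$, and
\begin{equation}\label{M2}
\frac d{dt}\Big(s^{-\frac{\alpha(n+2)}2}M_{0,T}\Big)=-2\alpha\,s^{-\frac{\alpha(n+2)}2}\int\Big|D_rq-\frac qr+rcq\Big|^2\Phi\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The vectors $q_j=qx_j/r$ are real multiples of $q$. Thus $\mathcal R=0$ and $|\nabla u|=|q|$. Moreover,
\[
D_kq_j+x_kcq_j=(D_rq+rcq)\frac{x_jx_k}{r^2}+\frac qr\Big(\delta_{jk}-\frac{x_jx_k}{r^2}\Big).
\]
Writing $G=D_rq-q/r+rcq$ and using \eqref{c}, we obtain
\begin{align*}
\sum_{j,k}|D_kq_j+x_kcq_j|^2&=|D_rq+rcq|^2+(n-1)\frac{|q|^2}{r^2}\\
&=|G|^2+\frac{\partial_r|q|^2}{r}+(n-2)\frac{|q|^2}{r^2}+\frac{1-\alpha}{2s}|q|^2 .
\end{align*}
Since $q=O(r)$ at the origin, an integration by parts in $r$ gives
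\[
\int\frac{\partial_r|q|^2}r\,\Phi\,dx=\int\Big(\frac\alpha{2s}-\frac{n-2}{r^2}\Big)|q|^2\Phi\,dx .
\]
The integral on the left of \eqref{M1} therefore equals $\int|G|^2\Phi\,dx+\frac1{2s}M$, and \eqref{M2} follows.
\end{proof}

Choosing $T=t+\rho^2$ in Lemmas \ref{mono1} and \ref{mono2}, we get for all $\rho>0$ and $t<T^*$
\begin{equation}\label{morrey}
\int_{B_\rho(x_0)}|\nabla u(t)|^2dx\le e^{1/4}\Big(\frac{\rho^2}{t+\rho^2}\Big)^{\nu}M_{x_0,t+\rho^2}(0).
\end{equation}
Here we may take $\nu=\alpha n/2$ whenever $\mathcal R\le0$, and $\nu=\alpha(n+2)/2$ if $u$ is radially symmetric and $x_0=0$. We also record that
\begin{equation}\label{M0}
M_{x_0,T}(0)\le\min\big\{CT^{n/2}\|\nabla u_0\|_{L^\infty}^2,\ \|\nabla u_0\|_{L^2}^2\big\}.
\end{equation}

\section{Upper bound of the gradient}

In this section $u$ is radially symmetric, \eqref{cond} holds, and we suppose that $T^*<\infty$. Constants may depend on $n,\alpha,N,u_0$ and $T^*$. We first confine a possible singularity to the origin.

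\begin{lemma}\label{away}
There is a constant $C$ such that
\begin{equation}\label{typeI}
\min\{|x|,1\}\,|\nabla u(x,t)|\le C\quad\text{on }\R^n\times[0,T^*).
\end{equation}
\end{lemma}

\begin{proof}
Fix $T'<T^*$, and let $\Lambda$ be the supremum of the left side of \eqref{typeI} over $\R^n\times[0,T']$. Choose a point $(x_0,t_0)$ of this set where the value is at least $\Lambda/2$. We may assume that $\Lambda$ exceeds any given constant independent of $T'$. Put
\[
\rho=\min\{|x_0|,1\},\qquad\lambda=2\Lambda/\rho .
\]
For large $\Lambda$ we have $t_0\ge T^*/2\ge\lambda^{-2}$ and $2/\lambda\le\rho/2$. It follows that $|\nabla u|\le\lambda$ on $B_{2/\lambda}(x_0)\times[t_0-\lambda^{-2},t_0]$, while $|\nabla u(x_0,t_0)|\ge\lambda/4$.

By \eqref{spread} and radial symmetry, $|\nabla u(\cdot,t_0)|\ge\lambda/8$ on the whole shell $|x_0|\le|x|<|x_0|+\varepsilon/\lambda$. The part of this shell inside $B_\rho(x_0)$ has measure at least $C^{-1}\rho^{n-1}\lambda^{-1}$. Hence
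\[
\int_{B_\rho(x_0)}|\nabla u(t_0)|^2dx\ge C^{-1}\Lambda\rho^{n-2}.
\]
If $|x_0|\le1$, then $B_\rho(x_0)\subset B_{2\rho}(0)$. By \eqref{morrey} and \eqref{M0}, the integral is then at most $C\rho^{\alpha(n+2)}\le C\rho^{n-2}$. If $|x_0|>1$, then $\rho=1$, and \eqref{morrey} with center $x_0$ bounds the integral by $C$. In both cases $\Lambda\le C$.
\end{proof}

\begin{lemma}\label{density}
If $\nabla u$ is unbounded on $\R^n\times[0,T^*)$, then $\alpha=\alpha_n$ and
\begin{equation}\label{theta}
\Theta:=\lim_{t\to T^*}(T^*-t)^{-\frac{n-2}2}M_{0,T^*}(t)>0 .
\end{equation}
\end{lemma}

\begin{proof}
There are $\lambda_k\to\infty$ and points $(x_k,t_k)$ with $t_k\to T^*$ such that
\begin{equation}\label{points}
|\nabla u|\le\lambda_k\ \text{ on }\R^n\times[0,t_k],\qquad|\nabla u(x_k,t_k)|\ge\lambda_k/2 .
\end{equation}
By \eqref{typeI}, $|x_k|\le C/\lambda_k$ for large $k$. Let $T_k=t_k+\lambda_k^{-2}$. Then \eqref{spread} gives $M_{0,T_k}(t_k)\ge C^{-1}\lambda_k^{2-n}$. By Lemma \ref{mono2}, for every $t\le t_k$,
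\[
(T_k-t)^{-\frac{\alpha(n+2)}2}M_{0,T_k}(t)\ge C^{-1}\lambda_k^{\alpha(n+2)-(n-2)} .
\]
Fix $t$ and let $k\to\infty$. The left side has a finite limit, so $\alpha(n+2)=n-2$. We then obtain $(T^*-t)^{-(n-2)/2}M_{0,T^*}(t)\ge C^{-1}$ for all $t<T^*$. The limit in \eqref{theta} exists by \eqref{M2}.
\end{proof}

It remains to treat the endpoint $\alpha=\alpha_n$. The point is that the dissipation in \eqref{M2} cannot vanish on a nonconstant solution if the curvature of the target is bounded.

\begin{proposition}\label{bound}
Under the assumptions of this section, $\nabla u$ is bounded on $\R^n\times[0,T^*)$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{density}, $\alpha=\alpha_n<1$, so $\beta\ne0$. Take $\rho_k\to0$ and set
\[
u_k(x,t)=u(\rho_kx,T^*+\rho_k^2t),\qquad t<0 .
\]
By \eqref{typeI}, $|\nabla u_k|\le C(|x|^{-1}+\rho_k)$. By Lemma \ref{interior}, a subsequence converges smoothly on compact subsets of $(\R^n\setminus\{0\})\times(-\infty,0)$ to a radially symmetric solution $U$ with values in $N$. We write $q=U_r$ and use \eqref{defM} with $x_0=0$ and $s=-t$.

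Since $n\ge3$, the function $|x|^{-2}$ is locally integrable. Dominated convergence and \eqref{theta} give
\begin{equation}\label{nonzero}
\int|q|^2\Phi\,dx=\Theta s^{\frac{n-2}2}>0\qquad\text{for all }t<0 .
\end{equation}
The right side of \eqref{M2} with $T=T^*$ is integrable over $(0,T^*)$. For $\alpha=\alpha_n$, its time integral is invariant under parabolic scaling. Hence for $u_k$ the integral over any compact interval of $(-\infty,0)$ tends to zero. We conclude that
\begin{equation}\label{rigid}
D_rq=\Big(\frac1r-rc\Big)q .
\end{equation}
From \eqref{rigid}, \eqref{c} and \eqref{nonzero},
\begin{equation}\label{gauss}
|q|=A(t)\,r\exp\Big(-\frac{(1-\alpha)r^2}{8s}\Big),\qquad A(t)>0 .
\end{equation}
Substituting \eqref{rigid} into \eqref{rLLG}, we find
\[
U_t=z\Big(\frac nr-rc\Big)q,\qquad D_tq=D_rU_t=z\big(r^2c^2-(n+2)c\big)q .
\]
Since $c_t=c/s$, it follows that
\begin{align*}
R(U_t,q)q&=D_tD_rq-D_rD_tq=-r\Big(\frac cs+2zc^2\Big)q\\
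&=-\frac{r(1-\bar z)(1+z)}{8s^2}\,q=-\frac{\beta r}{4s^2}Jq .
\end{align*}
The curvature of $N$ is bounded. At $t=-1$ we therefore have $|\beta|r\le C(r+r^{-1})|q|^2$ for all $r>0$. This contradicts \eqref{gauss} as $r\to\infty$.
\end{proof}

\section{Self-similar solutions below the threshold}

In this section $0<\alpha<\alpha_n$. Complex conjugation on $\CP^1\times\CP^1$ reverses the sign of $\beta$, so we assume $\beta>0$. We now regard $z=\alpha+i\beta$ as a complex number.

Let $k$ be a function of one real variable with $k''>0$. For the metric $k''(\Re w)|dw|^2$ in a complex coordinate $w$, the equation \eqref{LLG} is
\begin{equation}\label{weq}
w_t=z\big(\Delta w+\Gamma(\Re w)\,\nabla w\cdot\nabla w\big),\qquad\Gamma=\frac{k'''}{2k''}.
\end{equation}
We look for solutions of the form
\begin{equation}\label{ansatz}
w=i\sigma+W(y),\qquad\sigma=-\ln(1-t),\quad y=\frac r{\sqrt{1-t}} .
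\end{equation}
With $P=W'$ and $H=\Gamma(\Re W)$, the equation \eqref{weq} becomes
\begin{equation}\label{Peq}
P'+\frac{n-1}yP+HP^2=\bar z\Big(i+\frac y2P\Big).
\end{equation}
We treat $H$ as an unknown. A \emph{profile} is a smooth radial function $W:\R^n\to\C$ such that \eqref{Peq} holds for some real $H\in C_c^\infty(0,\infty)$ with
\begin{equation}\label{admiss}
\Re P\ne0\quad\text{on }\operatorname{supp}H .
\end{equation}
By \eqref{admiss}, $H$ is locally a function of $\Re W$. It need not be so globally, because $\Re W$ will not be monotone. This is why the target will have two complex dimensions.

\subsection{Construction of the profiles}

For $H=0$, the equation \eqref{Peq} is linear. We need its two solutions
\begin{align*}
P_0(y)&=i\bar z\,y^{1-n}e^{\bar zy^2/4}\int_0^y\rho^{n-1}e^{-\bar z\rho^2/4}d\rho,\\
P_\infty(y)&=-i\bar z\,y^{1-n}e^{\bar zy^2/4}\int_y^\infty\rho^{n-1}e^{-\bar z\rho^2/4}d\rho .
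\end{align*}
The function $P_0$ is odd and analytic. Taylor expansion and integration by parts give
\begin{align}
\frac i{P_0}&=\frac{nz}y-\frac{ny}{2(n+2)}+O(y^3)&&\text{as }y\to0,\label{as0}\\
\frac i{P_\infty}&=-\frac y2+\frac{(n-2)z}y+O(y^{-3})&&\text{as }y\to\infty .\label{asinf}
\end{align}
In particular, $\Re P_0>0$ for small $y>0$, and
\begin{equation}\label{tail}
|P_\infty|\le Cy^{-1},\qquad0<\Re P_\infty\le Cy^{-3}\qquad\text{for large }y .
\end{equation}

For a general nonvanishing $P$, write
\[
Y=\frac iP=p-\frac y4+i\eta,\qquad p,\eta\in\R .
\]
Then $\Re P=\eta/|Y|^2$, and \eqref{Peq} is equivalent to
\[
Y'=\frac{n-1}yY-\bar zY\Big(Y+\frac y2\Big)+iH .
\]
The real and imaginary parts of this equation are
\begin{align}
p'&=F(y,p)+\alpha\eta^2-2\beta p\eta,\label{re}\\
\eta'&=\frac{n-1}y\eta-2\alpha p\eta+\beta\Big(p^2-\eta^2-\frac{y^2}{16}\Big)+H,\label{im}
\end{align}
where
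\[
F(y,p)=\frac{n-1}yp-\frac{n-2}4-\alpha\Big(p^2-\frac{y^2}{16}\Big).
\]
We use \eqref{im} as the definition of $H$, so only \eqref{re} has to be solved. Given $p$, set
\begin{equation}\label{eta}
Q[p]=\beta^2p^2+\alpha\big(p'-F(y,p)\big),\qquad\eta[p]=\frac{\beta p+\sqrt{Q[p]}}\alpha .
\end{equation}
If $Q[p]>0$, then $\eta=\eta[p]$ solves \eqref{re}. Conversely, a solution of \eqref{re} with $\alpha\eta>\beta p$ satisfies $Q[p]>0$ and $\eta=\eta[p]$. Note also that $p'>F(y,p)$ implies $Q[p]>0$ and $\eta[p]>0$.

The assumption $\alpha<\alpha_n$ enters through the function
\[
p_*(y)=\alpha\Big(\frac ny-\frac y4\Big),
\]
which corresponds to the equality case \eqref{rigid}. A direct calculation shows that, for any function $\psi$,
\begin{equation}\label{Qpsi}
\frac{Q[p_*-\psi]}\alpha=d_0-\psi'+\Big(\frac y2-\frac{n+1}y\Big)\psi+\frac{\psi^2}\alpha,
\end{equation}
where
\[
d_0=\frac{n-2-\alpha(n+2)}4>0 .
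\]

\begin{lemma}\label{pfun}
There are a smooth function $p$ on $(0,\infty)$ with $Q[p]>0$ and points $y_0<y_1$ with the following properties. The function $\eta=\eta[p]$ vanishes only at $y_0$ and $y_1$. Near these points $p<0$ and $H=0$. Finally, $Y=i/P_0$ for small $y$ and $Y=i/P_\infty$ for large $y$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We join six arcs to obtain a continuous, piecewise smooth function $p$.

(a) On $(0,a_0]$, with $a_0$ small, we take $Y=i/P_0$. By \eqref{as0}, $\eta>0$ and
\[
\alpha\eta-\beta p=\frac{\beta(n-2)}{4(n+2)}y+O(y^3)>0,\qquad\psi:=p_*-p=\frac{d_0\,y}{n+2}+O(y^3).
\]

(b) On $[a_0,2a_0]$ we take $p=p_*-\psi$, with $\psi$ affine and $\psi(2a_0)=0$. For small $a_0$, \eqref{Qpsi} gives $Q[p]/\alpha\ge d_0-n\psi(a_0)/a_0>0$. Since $p>0$, we have $\eta>0$.

(c) The function $p_*$ is decreasing and vanishes at $2\sqrt n$. Fix $y_0>2\sqrt n$ with $\beta^2p_*(y_0)^2<\alpha d_0$, and take $p=p_*$ on $[2a_0,y_0]$. There $Q[p]=\alpha d_0$ and $\eta>0$. Note that
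\begin{equation}\label{y0}
-y_0/4<p(y_0)<0 .
\end{equation}

(d) Fix $d_1>0$ with $\alpha d_1<\beta^2p_*(y_0)^2$, so that $d_1<d_0$. For $y\ge y_0$ take $p=p_*-\psi$, where
\[
\psi'=d_0-d_1+\Big(\frac y2-\frac{n+1}y\Big)\psi+\frac{\psi^2}\alpha,\qquad\psi(y_0)=0 .
\]
The coefficient of $\psi$ is positive because $y_0^2>4n$. Hence $\psi$ increases and tends to $+\infty$ at a finite value of $y$. We stop at the first point $y_1>y_0$ where $p(y_1)=-y_1/2$. On $[y_0,y_1]$ we have $Q[p]=\alpha d_1$ and $p\le p_*(y_0)$, and therefore $\eta<0$.

(e) On $[y_1,y_2]$, with $y_2$ large, we take $p=-y/2$. Here
\[
p'-F(y,p)=\frac{3(n-2)}4+\frac{3\alpha y^2}{16}>0 .
\]
From $y_2$ we follow a straight line of large positive slope until it meets the graph of $p_\infty=\Re(i/P_\infty)+y/4=-y/4+O(y^{-1})$. If the slope is large enough, then $p'>F(y,p)$ on this line too. Thus $Q[p]>0$ and $\eta>0$ throughout.

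(f) From there on we take $Y=i/P_\infty$. By \eqref{asinf}, $p<0<\eta$, so $\alpha\eta>\beta p$.

\emph{Step 2.} So far $\eta$ jumps from a positive to a negative value at $y_0$, and back at $y_1$. For $j=0,1$, let $(\hat p,\hat\eta)$ solve \eqref{re}--\eqref{im} with $H=0$ and $(\hat p,\hat\eta)(y_j)=(p(y_j),0)$. Since $p(y_j)<0$, we have $Q[\hat p]>0$ and $\hat\eta=\eta[\hat p]$ near $y_j$. By \eqref{im},
\[
\hat\eta'(y_j)=\beta\big(p(y_j)^2-y_j^2/16\big).
\]
This is negative for $j=0$ by \eqref{y0}, and positive for $j=1$. So $\hat\eta$ changes sign in the same direction as $\eta$.

We replace $p$ by $\hat p$ on $[y_j-\delta,y_j+\delta]$. This creates jumps of size $O(\delta)$ at the endpoints. We remove them by adding affine functions to $p$ on the two adjacent intervals of length $\sqrt\delta$. On those intervals $p$ and $p'$ change by $O(\sqrt\delta)$. For small $\delta$, this affects neither the positivity of $Q[p]$ nor the sign of $\eta[p]$.

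\emph{Step 3.} The function $p$ now has finitely many corners. At each of them, the two one-sided values of $\eta[p]$ are nonzero and have the same sign. Both expressions in \eqref{eta} are increasing in $p'$. Hence the slopes for which $Q>0$ and $\eta$ has this sign form an open interval containing both one-sided slopes. Smoothing $p$ in a sufficiently small neighborhood of each corner therefore preserves these two properties.
\end{proof}

\begin{lemma}\label{two}
There are profiles $W_1,W_2$ and numbers $0<a<b$ such that:
\begin{itemize}
\item[(i)] $W_j'=P_0$ on $(0,a]$ and $W_j'=P_\infty$ on $[b,\infty)$, and $\Re W_j'>0$ on these two intervals;
\item[(ii)] the function $\omega=W_2-W_1$ satisfies $\omega'\ne0$ on $(a,b)$, and $\omega'/|\omega'|$ has limits at $a$ and $b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_1$ be the function from Lemma \ref{pfun}. The corresponding $Y_1$ does not vanish, since $\Re Y_1<0$ at the zeros of $\eta$. Thus $W_1=\int_0^yi/Y_1$ is a profile. It satisfies (i) for some $a<y_0$ and $b>y_1$.

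We take $p_2=p_1-h$, with $h=0$ outside $(a,b)$ and $\varepsilon>0$ small. Near $y_j$, let $p_2$ be the first component of the solution of \eqref{re}--\eqref{im} with $H=0$ and value $(p_1(y_j)-\varepsilon,0)$ at $y_j$. On a small interval around $y_j$, independent of $\varepsilon$, this gives $h>0$ and $\|h\|_{C^1}=O(\varepsilon)$. Away from $y_0$ and $y_1$ let
\[
h=\varepsilon\exp\Big(-\frac1{(y-a)(b-y)}\Big),
\]
and join these definitions by a fixed partition of unity.

For small $\varepsilon$ we have $Q[p_2]>0$ and $Y_2\neq0$. Moreover, $\eta[p_2]$ can vanish only inside the two intervals where $H_2=0$ by construction. So $W_2=\int_0^yi/Y_2$ is a profile satisfying (i).

Finally, $\omega'=i(Y_1-Y_2)/(Y_1Y_2)$, and $\Re(Y_1-Y_2)=h>0$ on $(a,b)$. As $y$ tends to $a$ or $b$, we have $h'\to0$ and $h/h'\to0$. By \eqref{eta},
\[
Y_1-Y_2=\frac{h'}{2\sqrt{Q[p_1]}}\,(i+o(1)),
\]
which proves (ii).
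\end{proof}

\subsection{Construction of the target}

Let $\xi_j=\Re W_j$. By \eqref{tail}, $\xi_j$ and $\omega$ extend continuously to the compact interval $[0,\infty]$. For $y\in[0,\infty]$ we define a germ $\Gamma_j^y$ of a smooth function at the point $\xi_j(y)$ as follows. If $H_j=0$ near $y$, then $\Gamma_j^y=0$. If $\xi_j'(y)\ne0$, then $\Gamma^y_j=H_j\circ\xi_j^{-1}$, where $\xi_j^{-1}$ is the local inverse near $y$.

By \eqref{admiss} at least one definition applies, and they agree when both do. These germs are \emph{compatible}: for $y'$ near $y$, the germ $\Gamma_j^{y'}$ is induced by $\Gamma_j^y$. Continuing a solution of the linear equation $k'''=2\Gamma_j^yk''$ along $[0,\infty]$, we obtain compatible germs $k_j^y$ with $(k_j^y)''>0$. The next proposition places all the resulting local metrics in one compact manifold.

\begin{proposition}\label{target}
There are $\delta_0>0$ and a K\"ahler metric on $N=\CP^1\times\CP^1$ with the following property. For each $y\in[0,\infty]$, there is a holomorphic local isometry $\iota_y$ from the set
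\[
O_y=\big\{(w_1,w_2)\in\C^2:\ |\Re w_1-\xi_1(y)|<\delta_0,\ |w_2-w_1-\omega(y)|<\delta_0\big\},
\]
with the product metric $\sum_{j=1}^2(k_j^y)''(\Re w_j)|dw_j|^2$, into $N$. Moreover, $\iota_{y'}=\iota_y$ on $O_y\cap O_{y'}$ when $y'$ is close to $y$.
\end{proposition}

\begin{proof}
\emph{Step 1: a local potential.} By Lemma \ref{two}(ii), $\omega|_{[a,b]}$ is a $C^1$ immersed arc when parametrized by arclength. Prolong it slightly at both ends, and thicken it along a smooth transversal vector field. This gives a local diffeomorphism $\pi$ from a thin open rectangle $Z$ into $\C$. We give $Z$ the complex structure for which $\pi$ is holomorphic. By the uniformization theorem we may regard $Z$ as a domain in $\C$. Then $\omega(y)=\pi(\zeta(y))$, where $\zeta:[0,\infty]\to Z$ is continuous, injective on $[a,b]$, and constant on $[0,a]$ and on $[b,\infty]$. Its image is a simple arc $\Sigma$.

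By Lemma \ref{two}(i), $\xi_1$ is strictly increasing on $[0,a]$ and on $[b,\infty]$. Hence $y\mapsto(\xi_1(y),\zeta(y))$ is a homeomorphism of $[0,\infty]$ onto a compact set $\gamma\subset\R\times\C$. The compatible germs
\[
\phi(\xi,\zeta)=k_1^y(\xi)+k_2^y\big(\xi+\Re\pi(\zeta)\big)
\]
therefore define one smooth function $\phi$ on a neighborhood $V$ of $\gamma$.

Write the points of $\C^*\times\C\subset\CP^1\times\CP^1$ as $(e^w,\zeta)$, and put $\xi=\Re w$. We identify sets and functions on $\R\times\C$ with their pullbacks to $\C^*\times\C$. In the local holomorphic coordinates $w_1=w$, $w_2=w+\pi(\zeta)$, we have
\[
\phi=k_1^y(\Re w_1)+k_2^y(\Re w_2).
\]
Thus $\phi$ is strictly plurisubharmonic. Up to a constant factor, it is a K\"ahler potential of the required product metric. It suffices to find a K\"ahler form on $\CP^1\times\CP^1$ which equals $i\partial\bar\partial\phi$ near $\gamma$. Indeed, we can then take
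\[
\iota_y(w_1,w_2)=\big(e^{w_1},\pi^{-1}(w_2-w_1)\big),
\]
using the branch of $\pi^{-1}$ through $\zeta(y)$. A uniform $\delta_0$ exists because $[0,\infty]$ is compact.

\emph{Step 2: a plurisubharmonic function separating $\gamma$ from the complement of $V$.} Each fiber of $\gamma$ over $\Sigma$ is a point or a compact interval. Hence there are continuous functions $X_-<X_+$ on $\Sigma$ with
\[
\gamma\subset\{\zeta\in\Sigma,\ X_-<\xi<X_+\},\qquad\{\zeta\in\Sigma,\ X_-\le\xi\le X_+\}\subset V .
\]
By Lemma \ref{complex}(i) we may take $X_\pm=\Re g_\pm$ with polynomials $g_\pm$. The second inclusion remains true when $\Sigma$ is replaced by a small neighborhood $\Omega$. Let $g$ be as in Lemma \ref{complex}(ii), and set
\[
\Psi_0=\max\big\{\xi-\Re g_+(\zeta),\ \Re g_-(\zeta)-\xi,\ |g(\zeta)|^2-1\big\}.
\]
This is a continuous plurisubharmonic function on $\C^*\times\C$. It is negative on $\gamma$, and $\{\Psi_0\le0\}$ is a compact subset of $V$. Choose an open set $V'$ with $\{\Psi_0\le0\}\subset V'\Subset V$. Let
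\[
\varrho=\ln(e^\xi+e^{-\xi})+\ln(1+|\zeta|^2).
\]
This is an exhaustion function of $\C^*\times\C$, and $i\partial\bar\partial\varrho$ is the product of the Fubini--Study forms. Mollify $\Psi_0$ in $(w,\zeta)$ and add a small multiple of $\varrho$. We obtain a smooth strictly plurisubharmonic function $\Psi$ with $\Psi<0$ on $\gamma$ and $\Psi>0$ on $\partial V'$.

\emph{Step 3: gluing.} Choose $A$ so large that $A\Psi<\phi-1$ on $\gamma$ and $A\Psi>\phi+1$ on $\partial V'$. Define $\phi_1=\widetilde{\max}(\phi,A\Psi)$ in $V'$ and $\phi_1=A\Psi$ elsewhere. By Lemma \ref{complex}(iii), $\phi_1$ is smooth and strictly plurisubharmonic on $\C^*\times\C$, and $\phi_1=\phi$ near $\gamma$.

Next fix $\varrho_0>\max_\gamma\varrho$. Choose $B$ so large that $B(\varrho-\varrho_0)<\phi_1-1$ on $\gamma$ and $B>\phi_1+1$ on $\{\varrho=\varrho_0+1\}$. Define $\phi_2=\widetilde{\max}(\phi_1,B(\varrho-\varrho_0))$ on $\{\varrho<\varrho_0+1\}$ and $\phi_2=B(\varrho-\varrho_0)$ elsewhere. The form $i\partial\bar\partial\phi_2$ is positive and equals $i\partial\bar\partial\phi$ near $\gamma$. Outside a compact set it equals $Bi\partial\bar\partial\varrho$, so it extends to a K\"ahler form on $\CP^1\times\CP^1$.
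\end{proof}

\subsection{Perturbation of the profiles}

The solutions \eqref{ansatz} have infinite energy. To cut off their tails, we use the Lyapunov--Perron method. Fix $j\in\{1,2\}$, drop this index, and regard $y=x/\sqrt{1-t}$ as a point of $\R^n$. The function $w=i\sigma+W(y)+v(y,\sigma)$ solves \eqref{weq} with the coefficient $\Gamma^{|y|}$ exactly when
\begin{equation}\label{veq}
v_\sigma=z\Delta v-\frac y2\cdot\nabla v+\mathcal N(v),
\end{equation}
where
\[
\mathcal N(v)=z\,\Gamma^{|y|}\big(\Re(W+v)\big)\,\nabla(W+v)\cdot\nabla(W+v)-zH\,\nabla W\cdot\nabla W .
\]
The germs $\Gamma^{|y|}$ vanish near $|y|=\infty$. Hence there is $R_0$ such that $\mathcal N(v)=0$ for $|y|\ge R_0-1$ whenever $|\Re v|$ is small. We define $\mathcal N(v)=0$ on $|y|\ge R_0$ for all $v$.

Let $X$ be the real Banach space of radial functions $v\in C^1(\R^n;\C)$ with $\nabla v\to0$ at infinity, with the norm
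\[
\|v\|_X=|v(0)|+\|\nabla v\|_{L^\infty}.
\]
Its elements grow sublinearly, so the smooth compactly supported functions are dense in $X$.

\begin{lemma}\label{stable}
There are $C,\theta>0$ with the following property. For each sufficiently small $f\in X$, there is a radial $f_1\in C_c^\infty(\R^n)$ such that \eqref{veq} has a global solution with $v(0)=f+f_1$, and
\begin{equation}\label{vest}
\|v(\sigma)\|_X\le Ce^{-\theta\sigma}\|f\|_X,\qquad|v(y,\sigma)-f(e^{-\sigma/2}y)|\le C\|f\|_X .
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the space of continuous radial functions supported in $\overline{B_{R_0}}$, with the supremum norm. Then $\mathcal N$ is a smooth map from a ball of $X$ into $E$, and $\mathcal N(0)=0$. The linear part of \eqref{veq} generates the semigroup
\[
S(\sigma)v(y)=\big(e^{z(1-e^{-\sigma})\Delta}v\big)(e^{-\sigma/2}y).
\]
The kernel of $e^{zt\Delta}$ is a complex Gaussian whose $L^1$ norm does not depend on $t$. Hence, for $v\in X$ and $g\in E$,
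\begin{gather*}
\|\nabla S(\sigma)v\|_{L^\infty}\le Ce^{-\sigma/2}\|\nabla v\|_{L^\infty},\qquad|S(\sigma)v(y)-v(e^{-\sigma/2}y)|\le C\|\nabla v\|_{L^\infty},\\
\|S(\sigma)g\|_{L^\infty}\le C\|g\|_E,\qquad\|S(\sigma)g\|_X\le C(1+\sigma^{-1/2})\|g\|_E .
\end{gather*}
Fix $\sigma_0$ with $Ce^{-\sigma_0/2}\le1/2$ in the first estimate. By Duhamel's formula, the time $\sigma_0$ map $\mathcal F$ of \eqref{veq} is defined and smooth near $0\in X$, and $\mathcal F(0)=0$. Let $L=\mathcal F'(0)$.

For $\varepsilon>0$, the set $\{S(\sigma)g:\varepsilon\le\sigma\le\sigma_0,\ \|g\|_E\le1\}$ is precompact in $X$ by the Arzel\`a--Ascoli theorem. Since $\sigma^{-1/2}$ is integrable at $0$, Duhamel's formula shows that $L-S(\sigma_0)$ is compact. Moreover, $S(\sigma_0)$ is the sum of the finite rank operator $v\mapsto S(\sigma_0)v(0)$ and an operator of norm at most $1/2$. So the essential spectral radius of $L$ is at most $1/2$.

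Choose $\kappa\in(1/2,1)$ such that $L$ has no spectrum on the circle of radius $\kappa$. Let $X=X_s\oplus X_u$ be the splitting given by the spectrum inside and outside this circle, with projections $\Pi_s,\Pi_u$. Then $\dim X_u<\infty$. By density, $X_s$ has a complement $X_0$ consisting of smooth compactly supported functions.

Let $\ell_\kappa$ be the space of sequences $(v_k)_{k\ge0}$ in $X$ with finite norm $\sup_k\kappa^{-k}\|v_k\|_X$. The operator $(v_k)\mapsto(v_{k+1}-Lv_k)$ on $\ell_\kappa$ is onto, since a preimage of $(g_k)$ is
\[
v_k=\sum_{l<k}L^{k-1-l}\Pi_sg_l-\sum_{l\ge k}L^{k-1-l}\Pi_ug_l .
\]
Its kernel is $\{(L^kv_0):v_0\in X_s\}$. Its restriction to the sequences with $v_0\in X_0$ is therefore an isomorphism onto $\ell_\kappa$. By the implicit function theorem, for each small $f$ there is a sequence with
\[
v_{k+1}=\mathcal F(v_k),\qquad f_1:=v_0-f\in X_0,\qquad\|v_k\|_X\le C\kappa^k\|f\|_X .
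\]
This gives the first estimate in \eqref{vest}.

As $X_0$ is finite dimensional, $\|f_1\|_{L^\infty}\le C\|f\|_X$. Duhamel's formula now yields
\[
|v(y,\sigma)-f(e^{-\sigma/2}y)|\le\|f_1\|_{L^\infty}+C\|v_0\|_X+C\int_0^\infty\|v(\sigma')\|_X\,d\sigma'\le C\|f\|_X,
\]
which is the second estimate.
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}

\subsection{Global existence}

Under the assumptions of Theorem \ref{thm1}, Lemma \ref{local} and Proposition \ref{bound} give $T^*=\infty$.

Under the assumptions of Theorem \ref{thm3}, we have $\mathcal R\le0$. Suppose that $T^*<\infty$. Choose $\lambda_k,x_k,t_k$ as in \eqref{points}, and put $T_k=t_k+\lambda_k^{-2}$. By \eqref{spread}, $M_{x_k,T_k}(t_k)\ge C^{-1}\lambda_k^{2-n}$. Lemma \ref{mono1} and \eqref{M0} then give
\[
\lambda_k^{\alpha n-(n-2)}\le CT_k^{-\alpha n/2}M_{x_k,T_k}(0)\le C .
\]
This is impossible, since $\alpha n>n-2$ and $\lambda_k\to\infty$.

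\subsection{Large time behavior}

Let $\nabla u_0\in L^2$. In both theorems we may use \eqref{morrey} with an exponent $\nu\ge(n-2)/2$. Together with \eqref{M0}, this gives
\begin{equation}\label{small}
\rho^{2-n}\int_{B_\rho(x_0)}|\nabla u(t)|^2dx\le Ct^{-\frac{n-2}2}\qquad\text{for all }\rho,t>0 .
\end{equation}
Here $x_0=0$ in the case of Theorem \ref{thm1}, and $x_0$ is arbitrary in the case of Theorem \ref{thm3}.

Put $m(t)=\|\nabla u(t)\|_{L^\infty}$. If \eqref{decay} fails, there is $\delta\in(0,1)$ such that $t\,m(t)^2\ge\delta^2$ for arbitrarily large $t$. For such a $t$, let $t_0$ maximize $(t'-t/2)m(t')^2$ over $t'\in[t/2,t]$, and let $s_0=(t_0-t/2)/2$. Then
\[
4s_0m(t_0)^2\ge\delta^2,\qquad m\le\sqrt2\,m(t_0)\ \text{ on }[t_0-s_0,t_0].
\]
Set $\lambda=2m(t_0)/\delta$, so that $\lambda^{-2}\le s_0$ and $m\le\lambda$ on $[t_0-s_0,t_0]$. Choose $x_1$ with $|\nabla u(x_1,t_0)|\ge\delta\lambda/4$. By \eqref{spread},
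\[
|\nabla u(\cdot,t_0)|\ge\delta\lambda/8\quad\text{on }B_{\varepsilon/\lambda}(x_1),
\]
where $\varepsilon$ does not depend on $t$.

For Theorem \ref{thm3}, take $x_0=x_1$ and $\rho=\varepsilon/\lambda$. For Theorem \ref{thm1}, take $x_0=0$ and $\rho=|x_1|+\varepsilon/\lambda$. In the latter case the lower bound holds on the shell $|x_1|\le|x|<\rho$, whose measure is at least $C^{-1}\rho^{n-1}\varepsilon/\lambda\ge C^{-1}\rho^{n-2}(\varepsilon/\lambda)^2$. In both cases the left side of \eqref{small} at time $t_0$ is at least $C^{-1}\delta^2\varepsilon^2$. Since $t_0\ge t/2$, this contradicts \eqref{small} for large $t$. Theorems \ref{thm1} and \ref{thm3} are proved.

\subsection{Finite time blow-up}

Let $W_1,W_2$ be given by Lemma \ref{two}, and $N$ by Proposition \ref{target}. Let $\chi$ be a smooth function with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For large $R_1>b$, put
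\[
f(y)=\chi(|y|/R_1)\big(W_1(R_1)-W_1(|y|)\big)=\chi(|y|/R_1)\big(W_2(R_1)-W_2(|y|)\big).
\]
By \eqref{tail}, $f\in X$ and $\|f\|_X+\|\Re f\|_{L^\infty}\le C/R_1$. Apply Lemma \ref{stable} to both profiles with this same $f$. Let $v_1,v_2$ be the resulting solutions, and set
\[
w_j(x,t)=i\sigma+W_j(y)+v_j(y,\sigma),\qquad\sigma=-\ln(1-t),\quad y=\frac x{\sqrt{1-t}} .
\]
The functions $w_j(\cdot,0)$ are smooth, radial and constant outside a ball. By parabolic regularity, $w_j$ is smooth, and its derivatives are bounded on $\R^n\times[0,T]$ for each $T<1$.

The second estimate in \eqref{vest} gives
\[
|\Re v_1|+|v_2-v_1|\le C/R_1\qquad\text{on }\R^n\times[0,\infty).
\]
Hence $(w_1,w_2)(x,t)\in O_{|y|}$ if $R_1$ is large, and we may define
\[
u(x,t)=\iota_{|y|}\big(w_1(x,t),w_2(x,t)\big),\qquad0\le t<1 .
\]
Near any point $(x,t)$, the map $u$ is the composition of $(w_1,w_2)$ with one fixed holomorphic local isometry. The metric on $O_{|y|}$ is a product, and each $w_j$ solves \eqref{weq} for the corresponding factor. Therefore $u$ is a radially symmetric regular solution of \eqref{LLG} on $[0,1)$, and $u(\cdot,0)$ is constant outside a ball.

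Finally,
\[
\sqrt{1-t}\,\nabla w_j=\nabla W_j+\nabla v_j .
\]
Here $\nabla W_j$ is bounded and not identically zero, and $\nabla v_j\to0$ uniformly as $t\to1$. The coefficients $(k_j^{|y|})''(\Re w_j)$ are bounded above and below by positive constants. This gives \eqref{rate} and proves Theorem \ref{thm2}.

\end{document}
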